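\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-universality of the dynamic exponents in Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality between the dynamic spin glass susceptibility and the autocorrelation function of Ising spin glasses, valid in every dimension and at every temperature. If the interaction distribution has a tail $e^{-a|J|}$, the corresponding exponents obey $h+x\le\kappa=\min(1,aT/2)$. Under dynamic scaling this reads $z\ge(d+2-\eta)/2\kappa$. No finite $z$ can therefore be universal, in dimension 4 or any other, even among distributions sharing any given number of moments with the Gaussian. On the Bethe lattice we prove that $h=x=\kappa/2$ at the ordering temperature. There the inequality is sharp, and the dynamic exponents vary continuously while the static exponent $\gamma$ stays fixed.
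\end{abstract}

\maketitle

\section{Introduction}

Whether the exponents of an Ising Spin Glass (ISG) depend on the distribution of the interactions has been debated for thirty years, mainly on numerical grounds. Bernardi and Campbell~\cite{BC} reported that in dimension 4 both $\eta$ and $z$ change along the series of $\pm J$, uniform (U), Gaussian (G) and decreasing exponential (Ed) distributions, with $z$ rising from 4.45 to 6.05. They suggested the kurtosis as the controlling parameter. Some later simulations supported non-universality~\cite{PC,LC}. Others found universal statics in dimension 4~\cite{JK} and a common $z$ for $\pm J$ and Gaussian interactions in dimension 3~\cite{LPSY}. Simulations can hardly close the question, since a difference may be a correction to scaling and an agreement concerns only the distributions tested.

We show by proof that the dynamics is not universal. Rare regions are known to slow relaxation above the ordering temperature $T_g$~\cite{RSP}. In chains, unbounded couplings give power law relaxation~\cite{SpZ}, and disorder gives non-universal dynamic exponents at the zero temperature critical point~\cite{GS}. Broad bond distributions also change the transport exponents of percolation~\cite{KS}. It is elementary that a spin held by a very strong bond is itself slow. We prove that such spins, however dilute, also slow down the collective response of the ordinary spins, and that on the Bethe lattice they set the exact exponents. We do not decide whether $\eta$ is universal in dimension 4, nor whether the four particular distributions of Ref.~\cite{BC} share one $z$ there.

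\section{Method}

We consider a periodic hypercubic lattice of side $L\ge5$ and coordination $n=2d$, $d\ge2$, or the Bethe lattice of coordination $n=k+1\ge3$ in its free boundary state. The near neighbour interactions $J_{ij}$ are independent with a common symmetric distribution, and $K_{ij}=J_{ij}/T$. Thermal and disorder averages are written $\av{\cdot}$ and $[\cdot]$.

Each spin receives heat bath updates at unit rate. The generator $-H$ has the quadratic form
\begin{equation}
\D(f)=\av{fHf}=\sum_j\av{\Var_jf}=\frac14\sum_j\Big\langle\frac{(\nabla_jf)^2}{\cosh^2(\sum_lK_{jl}S_l)}\Big\rangle ,
\label{dir}
\end{equation}
where $\Var_j$ is the variance over $S_j$ with the other spins fixed, and $\nabla_jf$ is the change of $f$ when $S_j$ is reversed. For $s>0$ the spectral theorem gives
\begin{equation}
N_s(X):=\Big\langle X\frac{s}{s+H}X\Big\rangle=\sup_f\big\{2\av{Xf}-\av{f^2}-\D(f)/s\big\},
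\label{var}
\end{equation}
where $f$ runs over functions of finitely many spins.

Put $C_{ij}(t)=\av{S_ie^{-tH}S_j}$, $C_{ij}=C_{ij}(0)$ and $\chi_{SG}=\sum_j[C_{0j}^2]$. The autocorrelation function and its Laplace transform are
\[
q(t)=[C_{00}(t)],\qquad Q(s)=s\int_0^\infty e^{-st}q(t)\,dt=[N_s(S_0)].
\]
The linear response at imaginary frequency $s$, multiplied by $T$, and the dynamic spin glass susceptibility are
\[
R_{ij}(s)=\Big\langle S_i\frac{H}{s+H}S_j\Big\rangle,\qquad \chi(s)=\sum_j[R_{0j}(s)^2].
\]

To separate collective from local effects we measure the response away from the strong bonds. Fix $M$ and call a bond \emph{weak} if $|J|\le M$. For a bounded distribution we choose $M$ so that all bonds are weak. Otherwise any $M$ will do for which the distribution of a weak bond has at least three points of support. A site is \emph{regular}, $r_j=1$, if all bonds touching it or its neighbours are weak; otherwise $r_j=0$. We set
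\[
\chi_r(s)=\sum_j[r_0r_jR_{0j}(s)^2].
\]
For large $M$ this omits an arbitrarily small fraction of the sites.

In the infinite volume limit, taken along any subsequence, we define $x$ and $h$ by
\[
Q(s)=s^{x+o(1)},\qquad \chi_r(s)=s^{-h+o(1)}\qquad(s\to0),
\]
whenever these exponents exist. Dynamic scaling at $T_g$ asserts~\cite{Og,PR} that
\begin{equation}
x=\frac{d-2+\eta}{2z},\qquad h=\frac{2-\eta}{z}.
\label{scal}
\end{equation}
These are the two combinations measured in Ref.~\cite{BC}, where $h$ was taken from a quench. We use Eq.~(\ref{scal}) only to express results in terms of $z$; no proof depends on it.

Finally let
\[
\rho(s)=\Prob\big(e^{2|J|/T}\ge1/s\big).
\]
The distribution has \emph{tail rate} $a\in[0,\infty]$ if $-v^{-1}\ln\Prob(|J|>v)\to a$ as $v\to\infty$. In that case
\[
s+\rho(s)=s^{\kappa+o(1)},\qquad \kappa=\min(1,aT/2).
\]

\begin{theorem}
For all $s>0$ we have $\chi(s)\le Q(s)/s$ and
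\begin{equation}
\chi_r(s)\le C\,\frac{Q(s)}{s+\rho(s)} .
\label{main}
\end{equation}
The constant $C$ is independent of $s$ and $L$, and is uniform for $T$ in a compact interval $I\subset(0,\infty)$. In particular
\begin{equation}
h+x\le\kappa .
\label{hx}
\end{equation}
\end{theorem}

Below, $c$ and $C$ without indices are positive constants which may change from line to line. Step 2 of the proof is a form of the pinning argument of Refs.~\cite{Mo,RT}. The difficulty here is that the pinned sites are chosen by the interactions themselves; Step 3 deals with this.

\begin{proof}
Let $f=(s+H)^{-1}S_0$. Then $R_{0j}=\av{\Cov_j(f,S_j)}$, so $R_{0j}^2\le\av{\Var_jf}$. Hence $\sum_jR_{0j}^2\le\D(f)\le N_s(S_0)/s$, which is the first claim. It remains to show $\chi_r\le CQ/\rho$ for an unbounded distribution and $s$ below some fixed $s_0$.

\emph{Step 1: noisy observation of slow spins.}
Call $j$ \emph{slow} if one of its bonds has $e^{2|K|}\ge1/s$ and the others are weak. At a slow site the factor $\cosh^{-2}$ in Eq.~(\ref{dir}) is at most $4se^{2(n-1)M/T}$ in every configuration.

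Select each site independently with probability $u\le1/2$. At each selected slow site record $Y_j=S_j$ with probability $3/4$ and $Y_j=-S_j$ otherwise, independently. Let $Y$ denote the observed set together with the records. Let $\E$ be the average over spins, selection and noise at fixed interactions. Define
\[
V_{ij}(u)=\E\Cov(S_i,S_j|Y),\qquad g(u)=\big[\E\,\E(S_0|Y)^2\big].
\]
We claim that
\begin{equation}
0\le R(s)\le CV(u)\quad\text{as matrices},\qquad g(u)\le CQ(s).
\label{step1}
\end{equation}

Fix a finite observed set and a finite linear combination $X$ of spins. Put $F=\E(X|Y)$ and $f=\E(F|S)$. Reversing an observed spin multiplies the law of the records by a factor $\lambda_j\in\{1/3,3\}$, so $\nabla_jf=\E(F(\lambda_j-1)|S)$. Given $S$, the $\lambda_j-1$ are independent with mean zero and variance $4/3$. Bessel's inequality gives $\sum_j(\nabla_jf)^2\le\frac43\Var(F|S)$. Since $f$ depends only on slow spins,
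\[
\D(f)/s\le C\,\E\Var(F|S).
\]
Inserting $f$ in Eq.~(\ref{var}) yields
\[
\av{X^2}-N_s(X)\le\av{(X-f)^2}+C\,\E\Var(F|S)\le C\,\E(X-F)^2 .
\]
The left side is the quadratic form of $R$. Moreover $\av{Xf}=\E F^2$ and $\av{f^2}+\D(f)/s\le C\,\E F^2$, so inserting a small constant multiple of $f$ yields $N_s(X)\ge c\,\E F^2$. Both bounds pass to infinite observed sets by martingale convergence. Averaging over the selection gives Eq.~(\ref{step1}).

\emph{Step 2: the gain from one observation.}
Let $Y^j$ be the data with $j$ unselected. Selecting a slow site $j$ increases $\E\,\E(S_0|Y)^2$ by
\[
\E\Var\big(\E(S_0|Y^j,Y_j)\,\big|\,Y^j\big)\ge\E\Cov(S_0,Y_j|Y^j)^2=\tfrac14\E\Cov(S_0,S_j|Y^j)^2 .
\]
Thus $g$ is increasing. Raising $u$ on a finite set of sites only, and then enlarging that set, we obtain for almost every $u$
\begin{equation}
g'(u)\ge\frac14\sum_j\big[\mathbf 1_{j\text{ slow}}\,\E\Cov(S_0,S_j|Y^j)^2\big].
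\label{step2}
\end{equation}

\emph{Step 3: slow sites are as well correlated as regular sites.}
We show that for $j\ne0$
\begin{equation}
\big[\mathbf 1_{j\text{ slow}}\,\E\Cov(S_0,S_j|Y^j)^2\big]\ge c\,\rho(s)\,[r_jV_{0j}^2].
\label{step3}
\end{equation}
Fix all bonds not touching $j$. We may suppose that those touching a neighbour of $j$ are weak, since otherwise $r_j=0$. Let $Y'$ be the data from sites at distance at least 2 from $j$. Which of these sites are slow does not depend on the bonds at $j$. If $j$ is regular then $Y=Y'$. If $j$ is slow then $Y^j=Y'$ whenever no neighbour of $j$ is selected, an independent event of probability at least $2^{-n}$. So it suffices to compare the values of $\E\Cov(S_0,S_j|Y')^2$ in the two cases.

Let $\E_c$ refer to the system with the bonds at $j$ removed. With $t_l=\tanh K_{jl}$ put
\[
w_\pm=\prod_l(1\pm t_lS_l),\qquad A_\pm=\E_c(w_\pm|Y'),\qquad B_\pm=\E_c(S_0w_\pm|Y').
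\]
Restoring the bonds weights the value $S_j=\pm1$ by $w_\pm$, whence
\[
\Cov(S_0,S_j|Y')=\frac{2\Pi(t)}{(A_++A_-)^2},\qquad \Pi(t)=B_+A_--B_-A_+ .
\]
The law of $Y'$ acquires the density $(A_++A_-)/\E_c(w_++w_-)$. If at most one bond at $j$ is not weak, then $c\le w_++w_-\le C$. In both cases, therefore, $\E\Cov(S_0,S_j|Y')^2$ lies within constant factors of $\E_c\Pi(t)^2$.

For each $Y'$ the polynomial $\Pi$ has degree at most 2 in each $t_l$, and $\Pi(-t)=-\Pi(t)$. Consider, on the finite dimensional space of such polynomials, the mean of $\Pi(t)^2$ given that $j$ is slow. As $s\to0$ this quadratic form converges to the mean in which one uniformly chosen $t_l$ is a random sign and the other bonds are weak.

The limiting form is positive definite. Indeed, suppose that it vanishes on $\Pi$. Weak bonds take at least three values, so $\Pi$ vanishes on all the hyperplanes $t_l=\pm1$. It is then a constant multiple of $\prod_l(1-t_l^2)$. That product is even and $\Pi$ is odd, so $\Pi=0$.

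Consequently, for $s\le s_0$, the mean of $\Pi^2$ given that $j$ is slow is at least $c$ times its mean given that $j$ is regular. By compactness this holds uniformly for $T\in I$. Since $\Prob(j\text{ slow})\ge c\rho$ and $\E\Cov(S_0,S_j|Y)^2\ge V_{0j}^2$, Eq.~(\ref{step3}) follows.

\emph{Step 4: taking the trace.}
We have $V_{00}\le1$. Also $g(1/2)\ge c\rho$, because site 0 is itself observed with probability at least $c\rho$. Integrating Eq.~(\ref{step2}) and using Eqs.~(\ref{step1}) and (\ref{step3}), we find some $u\le1/2$ for which
\[
\sum_j[r_jV_{0j}(u)^2]\le Cg(1/2)/\rho\le CQ/\rho .
\]
Let $A$ and $B$ be the restrictions of $R$ and $CV(u)$ to the regular sites, so that $0\le A\le B$. Write $\tr A=[A_{00}]$. On the periodic lattice this is the averaged normalized trace, and
\begin{equation}
\chi_r=\tr A^2\le\tr AB\le\tr B^2\le CQ/\rho .
\label{trace}
\end{equation}

On the Bethe lattice $\tr$ is a positive trace on bounded random operators that are covariant under the lattice symmetries (Ref.~\cite{AL}, Sec.~5). We need only replace $B$ by a bounded operator. Its columns are square summable, so we can take its Friedrichs extension and put $W=B(1+sB)^{-1}$. Equation~(\ref{dir}) gives $A\le1/s$. For a vector $v$ and $v'=(1+sB)^{-1}v$,
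\[
(v,Av)\le2(v',Bv')+2\|v-v'\|^2/s=2(v,Wv).
\]
Hence $\tr A^2\le4\tr W^2\le4\sum_j[B_{0j}^2]$, as required.
\end{proof}

\section{Results in dimension 4 and other finite dimensions}

Dynamic universality asserts that, in a given dimension, all well behaved symmetric distributions have a transition at some $T_g>0$ with the same positive $x$ and $h$. The following corollary refutes this, without assuming that a transition exists.

\begin{corollary}
Let $d\ge2$, $m\ge1$ and $\epsilon>0$. There is a symmetric distribution with exponentially decaying density, within $\epsilon$ of the standard Gaussian in total variation and with the same first $2m$ moments, such that:

(i) $\chi_{SG}$ is bounded uniformly in $L$ for each $T>2d-1$;

(ii) at every $0<T\le2d-1$, each of $x$, $h$ and $h+x$ is at most $\epsilon$ whenever it exists.
\end{corollary}

\begin{proof}
Let $P_a(J)=\frac a2e^{-a|J|}$ with $a=2\epsilon/(2d-1)$. Let $\pi$ be an even polynomial restricted to $[-1,1]$ which has the same moments as $P_a$ of orders 0 to $2m$. Add $p(P_a-\pi)$ to the Gaussian density. For small $p>0$ the result is a probability density with the required moments and distance, and with tail rate $a$.

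The quantity $|C_{0j}|$ is at most the correlation in the ferromagnet with couplings $|K|$~\cite{Gi}. That correlation is at most the sum of $\prod\tanh|K|$ over self-avoiding paths from 0 to $j$~\cite{Fi}. Unit variance gives $[\tanh|K|]\le1/T$, and (i) follows by counting paths.

For (ii), note that $\kappa\le\epsilon$ and $Q\le1$. For $s\le1$, Eq.~(\ref{var}) gives
\[
R_{00}\ge\inf_f\av{\Var_0(S_0-f)+\Var_0f}\ge\tfrac12\av{\Var_0S_0},
\]
so $\chi_r\ge c$. All three bounds now follow from Eq.~(\ref{main}).
\end{proof}

In the language of Eq.~(\ref{scal}), the inequality (\ref{hx}) is
\begin{equation}
z\ge\frac{d+2-\eta}{\min(2,aT_g)} .
\label{z}
\end{equation}
For any distribution of unit variance in dimension 4 we have $T_g\le7$ and $\eta\le2$, so that $z\ge4/7a$.

The exponent $z$ is also commonly defined by finite size scaling of the overlap relaxation time, with all sites included. The equilibrium autocorrelation of the overlap of two replicas is proportional to
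\[
\Phi(t)=\sum_j[C_{0j}(t)^2].
\]
On a finite lattice $\Phi$ decreases from $\chi_{SG}$ to 0. Define $\tau$ by $\Phi(\tau)=\chi_{SG}/2$.

\begin{theorem}
Let $P_0$ be a bounded symmetric distribution not concentrated at 0, for example $\pm J$. There is $p_0>0$, depending only on $P_0$, $d$ and $I$, with the following property. For the distribution $(1-p)P_0+pP_a$, with any $a>0$ and $0<p<p_0$,
\begin{equation}
\chi_{SG}\le C\,\tau^{\kappa}\,Q(1/\tau)\le C\,\tau^\kappa
\label{tau}
\end{equation}
for all $T\in I$, with $C$ independent of $L$ and $T$.
\end{theorem}

Thus $\chi_{SG}\sim L^{2-\eta}$ and $\tau\sim L^z$ already force $z\ge(2-\eta)/\kappa$, and $\kappa$ can be made as small as we please by decreasing $a$.

\begin{proof}
Mark the bonds drawn from $P_a$, and choose $M$ so that unmarked bonds are weak. We first show that irregular sites carry little of $\chi_{SG}$.

Fix $i,j$. Let $\mathcal U$ be the union of the connected clusters of marked bonds which touch $j$ or a neighbour of $j$. It is non-empty if $r_j=0$. For a possible non-empty value $U$, let $U'$ be $U$ together with the bonds at $j$. Then $U'$ is connected and has $m\le(n+1)|U|$ bonds. Let $W$ be its set of sites. On the event $\mathcal U=U$, all bonds outside $U'$ which touch $W$ are unmarked. Fix the bonds outside $U'$ subject to this condition, let $\av{\cdot}_c$ refer to the system with $U'$ removed, and put
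\[
\Xi=\sum_{A\subset W,\ |A|\text{ even}}\Big\langle S_iS_j\prod_{l\in A}S_l\Big\rangle_c^2 .
\]

Every configuration on $W$ has probability at least $C^{-m}$ under $\av{\cdot}_c$. Restoring $U'$ with arbitrary couplings therefore multiplies the measure by an even function on $W$ bounded by $C^m$. Expanding this function in products of spins gives $C_{ij}^2\le C^m\,\Xi$.

Now restore $U'$ with all its bonds drawn from $P_0$. Then $C_{ij}$ is a ratio with numerator $\av{S_iS_j\prod_{U'}(1+S_lS_{l'}\tanh K_{ll'})}_c$ and denominator at most $2^m$. Distinct monomials in the $\tanh K$ are orthogonal under the disorder average. Since $U'$ is connected, every even $A\subset W$ is the set of odd degree sites of some subset of $U'$. So the mean of $C_{ij}^2$ is at least $c^m\,\Xi$.

The probabilities of these two markings are in the ratio $(p/(1-p))^{|U|}$. For $p\le1/2$ we obtain
\[
[C_{ij}^2\mathbf 1_{\mathcal U=U}]\le(Cp)^{|U|}[C_{ij}^2],
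\]
with $C$ independent of $a$. The number of sets $U$ of a given size grows at most exponentially. For small $p$ we thus have $[(1-r_j)C_{ij}^2]\le Cp\,[C_{ij}^2]$, and likewise for $r_i$. Choose $p_0$ so that $\sum_j[r_0r_jC_{0j}^2]\ge0.81\chi_{SG}$.

Since $1-e^{-v}\le2v/(1+v)$, the matrix with entries $C_{ij}-C_{ij}(\tau)$ lies between 0 and $2R(1/\tau)$. Restrict to regular sites, and use the triangle inequality and the trace comparison of Eq.~(\ref{trace}):
\[
0.9\sqrt{\chi_{SG}}\le\sqrt{\chi_{SG}/2}+2\sqrt{\chi_r(1/\tau)} .
\]
Here $s+\rho(s)\ge ps^\kappa$ for all $s>0$, so Theorem 1 gives Eq.~(\ref{tau}).
\end{proof}

\section{The Bethe lattice}

Suppose $\Prob(J\ne0)>1/k$. The ordering temperature of the Bethe lattice ISG~\cite{CCST} is given by $k[\tanh^2(J/T_g)]=1$. Above it $\chi_{SG}=(1+w)/(1-kw)$ with $w=[\tanh^2K]$, so $\gamma=1$ for every distribution. At $T_g$ the correlation $[C_{0j}^2]=k^{-|j|}$ is exactly the same for all distributions. For couplings of constant magnitude, Ding, Lubetzky and Peres~\cite{DLP} proved that the critical relaxation time of a finite tree is polynomial in its height, and at least quadratic. Our concern is the dependence on the distribution.

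\begin{theorem}
On the Bethe lattice at $T=T_g$, for any tail rate $a\in(0,\infty]$,
\[
q(t)=t^{-\kappa/2+o(1)},\qquad Q(s)=s^{\kappa/2+o(1)},\qquad \chi_r(s)=s^{-\kappa/2+o(1)} .
\]
That is, $x=h=\frac12\min(1,aT_g/2)$.
\end{theorem}

\begin{proof}
By a gauge transformation we take $K_e\ge0$ on every bond $e$. Put $\theta_e=\tanh K_e$, so that $k[\theta^2]=1$, and let $b=1-k[\theta^4]>0$. Orient the bonds away from the origin, from $e^-$ to $e^+$. The spins form a Markov chain along the tree, with $\av{S_{e^+}|S_{e^-}}=\theta_eS_{e^-}$.

Fix $0<\kappa'<\kappa$, so that $[e^{2\kappa'K}]<\infty$. Steps 1 to 4 prove $Q(s)\le Cs^{\kappa'/2}$, and Step 5 proves the remaining bounds. Call a bond \emph{light} if $K\le K_*$ and \emph{heavy} otherwise, with $K_*$ to be chosen.

\emph{Step 1: relaxation of a branch.}
Let $X_e=(S_{e^+}-\theta_eS_{e^-})/(1-\theta_e^2)$. For either fixed value of $S_{e^-}$, and any function $f$ on the branch beyond $e$,
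\begin{equation}
\av{X_ef}=\tfrac12\big(\av{f|S_{e^+}=1}-\av{f|S_{e^+}=-1}\big),\qquad \av{|X_e|}=1,\qquad\av{X_e^2}=\cosh^2K_e .
\label{Xe}
\end{equation}
Let $\psi_e(t)$ be the equilibrium autocorrelation of $X_e$ when $S_{e^-}$ is frozen. It does not depend on the frozen value. Define
\[
\psi(t)=\frac{[\theta_e^2\psi_e(t)\,|\,e\text{ light}]}{[\theta_e^2\,|\,e\text{ light}]},\qquad \Psi_m(s)=s\int_0^\infty e^{-st}\psi(t)^m\,dt .
\]
The function $\psi$ is decreasing and at most $\cosh^2K_*$.

We need $\psi(t)\to0$. This follows from the known absence of reconstruction at threshold~\cite{PP}, whose short proof we include. Let $y_m$ be the averaged square of the conditional mean of a spin given its $m$th generation of descendants. Conditional means $u,u'$ from disjoint groups of branches combine to $(u+u')/(1+uu')$. Their joint law has density $1+uu'$ relative to the product of their symmetric laws. Averaging $(u+u')^2/(1+uu')$ over signs gives
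\[
\frac{u^2+u'^2-2u^2u'^2}{1-u^2u'^2}\le1-(1-u^2)(1-u'^2).
\]
Hence $y_{m+1}\le1-(1-y_m/k)^k$, and $y_m\to0$. By Eq.~(\ref{Xe}), $X_e$ is almost surely orthogonal to all tail measurable functions on its branch. A function annihilated by the generator is invariant under every single spin reversal, so it is tail measurable. Thus $\psi_e(t)\to0$ and $\psi(t)\to0$.

\emph{Step 2: a block inequality.}
Let $e_0$ be light. Work on its branch with $S_{e_0^-}=1$ frozen, and put $X=X_{e_0}$. Fix $\ell\ge1$. The block $B$ consists of generations $0,\dots,\ell$, starting from $e_0^+$, and all sites reached from these by outward paths of heavy bonds. Let $\partial B$ be the set of bonds leaving $B$ outwards. Given $B$, its internal couplings and $K_{e_0}$, these are independent light bonds carrying independent branches. Write
\[
\Omega=\prod_{e\text{ touching }B}e^{2K_e}.
\]

The letter $\Lambda$ denotes constants depending on $k$ only. For the largest such constant used below, choose $K_*$ so that
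\begin{equation}
\big[\Lambda^{|B|}\Omega^{\kappa'}\big]<\infty\quad\text{for every }\ell .
\label{mom}
\end{equation}
This is possible because the heavy clusters attached to generation $\ell$ are independent. The number of clusters of a given size grows at most exponentially, and each heavy bond contributes a factor at most $\Lambda[e^{2\kappa'K}]^k\,[e^{2\kappa'K}\mathbf 1_{K>K_*}]$, which tends to 0 as $K_*\to\infty$.

For $A\subset\partial B$ put $S_A=\prod_{e\in A}S_{e^-}$. Consider
\[
G=\sum_{A\subset\partial B}G_A\prod_{e\in A}\theta_eX_e .
\]
Here each $G_A$ is a function of the spins in $B$, determined by $B$, its internal couplings and $K_{e_0}$. Suppose that for every $A$
\begin{equation}
\sum_{A'\subset A}\av{G_{A'}S_{A\setminus A'}}=\av{XS_A},\qquad\av{G_A^2}\le\Lambda^{|B|}.
\label{match}
\end{equation}
We claim that
\begin{equation}
N_s(X)\le s\Lambda^{|B|}\Omega+\sum_A\av{G_A^2}\;s\!\int_0^\infty\! e^{-st}\prod_{e\in A}\theta_e^2\psi_e(t)\,dt .
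\label{block}
\end{equation}

In Eq.~(\ref{var}) split $X=(X-G)+G$, and split $\D=\D_B+\D_{\rm out}$ according to the site updated. Multiplying the identity in Eq.~(\ref{match}) by $\prod_A\theta_e$ gives $\av{(X-G)\prod_AS_{e^+}}=0$. So $X-G$ has mean zero given the spins $S_{e^+}$, $e\in\partial B$. Let $\bar f$ be the mean of $f$ given these spins and those of $B$, and let $\Delta$ be the maximum of $|\nabla_j\bar f|$ over configurations and $j\in B$. Then, by Eqs.~(\ref{Xe}) and (\ref{match}),
\[
|\av{(X-G)f}|\le\av{|X-G|}\,|B|\,\Delta\le\Lambda^{|B|}\Delta .
\]
Every configuration of the spins entering $\bar f$ has probability at least $\Lambda^{-|B|}\Omega^{-1}$. By the Markov property and convexity,
\[
\D_B(f)\ge\D_B(\bar f)\ge\Lambda^{-|B|}\Omega^{-1}\Delta^2 .
\]
Hence $2\av{(X-G)f}-\D_B(f)/s$ is at most the first term of Eq.~(\ref{block}).

The remainder, $2\av{Gf}-\av{f^2}-\D_{\rm out}(f)/s$, is at most $N_s(G)$ computed with $B$ frozen. The branches then evolve independently and each $X_e$ has mean zero. This gives the sum in Eq.~(\ref{block}).

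\emph{Step 3: choice of the coefficients.}
Any solution of Eq.~(\ref{match}) for the sets with $|A|<m$ extends to all sets. Indeed, for $|A|\ge m$ take $G_A=c_A\mathbf 1_+/\av{\mathbf 1_+}$, where $\mathbf 1_+$ indicates that all spins in $B$ are $+1$. The remaining equations prescribe the sums $\sum_{A'\subset A}c_{A'}$, with value zero for $|A|<m$ and absolute value at most $\Lambda^{|B|}$ otherwise. Inclusion and exclusion solves them. The bound in Eq.~(\ref{match}) holds because $\av{\mathbf 1_+}\ge2^{-|B|}$.

We use this with $m=3$. Let $\Theta_v$ be the product of the $\theta$ along the path from $e_0^+$ to $v$. Put
\[
Z=\sum_e\Theta_{e^+}(1-\theta_e^2)X_e ,
\]
summed over the bonds with $e^+$ in generations $1,\dots,\ell$. For $0\le\alpha\le1$ take $G_\emptyset=\alpha Z$, and take constants for the coefficients with $|A|=1,2$. We have $\av{XS_v}=\Theta_v$, $\av{XS_vS_w}=0$ and $\av{S_v}=\theta_{e_0}\Theta_v$. Equation~(\ref{match}) therefore gives
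\[
G_{\{e\}}=\Theta_{e^-}(1-\alpha n_e),\qquad |G_{\{e,e'\}}|\le2\Theta_{e^-}\Theta_{e'^-}+4\alpha|B| ,
\]
where $n_e\le\ell$ is the sum of $1-\theta^2$ over the first $\ell$ bonds of the path from $e_0^+$ to $e^-$.

With sums running over $\partial B$, the averages we need are
\begin{equation}
\Big[\sum_e\Theta_{e^+}^2\Big]=1,\qquad
\Big[\sum_e\Theta_{e^+}^2n_e\Big]=[\av{Z^2}]=\ell b,\qquad
\Big[\sum_{e\ne e'}\Theta_{e^+}^2\Theta_{e'^+}^2\Big]\le\frac1b .
\label{sums}
\end{equation}
In the first, each of the $\ell$ generations contributes a factor $k[\theta^2]=1$. The heavy cluster and the last bond contribute $\sum_{i\ge0}(k[\theta^2\mathbf 1_{\rm heavy}])^i\,k[\theta^2\mathbf 1_{\rm light}]=1$. In the second, one of the $\ell$ factors is replaced by $k[\theta^2(1-\theta^2)]=b$. In the third, which is over ordered pairs, we sum over the site $v$ where the two paths separate. The result is at most $[\sum_v\Theta_v^4]=\sum_i(k[\theta^4])^i=1/b$, with $v$ running over the whole branch.

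\emph{Step 4: closing the recursion.}
Choose $t_0$ with $\psi(t_0)\le1$. The first term of Eq.~(\ref{block}), together with the range $t\le t_0$ of the terms with $|A|\ge3$, is at most $U=s(1+t_0)\Lambda^{|B|}\Omega$. Since $N_s(X)\le\cosh^2K_*$ in any case, we may replace $U$ by $\min(U,\cosh^2K_*)\le CU^{\kappa'}$. By Eq.~(\ref{mom}) this has mean at most $Cs^{\kappa'}$. The range $t>t_0$ of the same terms has mean at most $C_\ell\psi(t_0)\Psi_2$, with $C_\ell$ independent of $t_0$.

Average Eq.~(\ref{block}) over the disorder, with the normalized weight $\theta_{e_0}^2$ used in defining $\psi$. By Eq.~(\ref{sums}),
\[
\Psi_1\le Cs^{\kappa'}+\alpha^2\ell b+(1-2\alpha\ell b+\alpha^2\ell^2)\Psi_1+\Big(\frac4b+C_\ell\alpha^2+C_\ell\psi(t_0)\Big)\Psi_2 .
\]
Take $\alpha=\Psi_1(s)$, which tends to 0 with $s$ by Step 1. Choosing $t_0$ large and then $s$ small, we get
\begin{equation}
\tfrac12\ell b\,\Psi_1^2\le Cs^{\kappa'}+\frac5b\,\Psi_2 .
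\label{closed}
\end{equation}
The coefficient on the left grows with $\ell$, whereas that of $\Psi_2$ does not.

Monotonicity gives $\psi(t)\le2\Psi_1(1/t)$. After enlarging $C$ to cover short times, we have for all $t>0$
\[
\psi(t)^2\le Ct^{-\kappa'}+\epsilon\int_0^\infty e^{-v}\psi(vt)^2\,dv,\qquad\epsilon=\frac{40}{\ell b^2}.
\]
Fix $\ell$ so that $\epsilon\,\Gamma(1-\kappa')<1$; then also $\epsilon<1$. Since $\psi$ is bounded, iteration gives
\[
\psi(t)^2\le Ct^{-\kappa'}\sum_{i\ge0}\big(\epsilon\,\Gamma(1-\kappa')\big)^i ,
\]
and hence $\Psi_1\le Cs^{\kappa'/2}$.

Now repeat Step 2 on the whole lattice, with $X=S_0$ and $B$ the heavy cluster of the origin. Take $G_\emptyset=0$ and extend as in Step 3 with $m=1$. Splitting all the integrals at $t_0$ as above gives, for $s\le1$,
\begin{equation}
Q(s)\le Cs^{\kappa'}+C\Psi_1(s)\le Cs^{\kappa'/2}.
\label{upper}
\end{equation}

\emph{Step 5: the opposite bounds.}
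As in Ref.~\cite{DLP} we use a weighted sum of spins,
\[
F=\sum_{1\le|j|\le m}r_0r_jC_{0j}S_j .
\]
The correlation $C_{ij}$ is the product of the $\theta$ between $i$ and $j$. Each distance contributes at most 2 to $\sum_j[C_{0j}^2]$. The factor $r_0r_j$ constrains a bounded number of bonds, so $[\av{S_0F}]\ge cm$. The product $C_{0j}C_{jl}C_{l0}$ is the product of $\theta^2$ over the subtree joining $0,j,l$. Summing over its branch point and three legs gives $[\av{F^2}]\le(1+2m)^3$.

Insert $1=H/(s+H)+s/(s+H)$ in $\av{S_0F}$ and apply the Schwarz inequality to both terms:
\[
cm\le\big(2m\,\chi_r\big)^{1/2}+\big((1+2m)^3Q\big)^{1/2}.
\]
Let $m$ be the integer part of $c'/Q$, with $c'$ small. For small $s$ we obtain $\chi_r\ge c/Q$. With Theorem 1,
\[
\frac{c}{Q(s)}\le\chi_r(s)\le\frac{CQ(s)}{s+\rho(s)} .
\]
Thus $Q^2\ge s^{\kappa+o(1)}$. Since $\kappa'<\kappa$ is arbitrary in Eq.~(\ref{upper}), the claims for $Q$ and $\chi_r$ follow.

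Finally $q$ is decreasing, so $q(t)\le2Q(1/t)$ and $q(t)\ge Q(s)-s\int_0^tq$. For $s=t^{-1-\delta}$ the last two terms are $t^{-(1+\delta)\kappa/2+o(1)}$ and at most $t^{-\delta-\kappa/2+o(1)}$. The first dominates, and letting $\delta\to0$ completes the proof.
\end{proof}

\section{Critical exponents -- dimensional dependence}

For the $\pm J$, U and G distributions $\kappa=1$, and Eq.~(\ref{z}) becomes $z\ge(d+2-\eta)/2$. The mean field values $x=h=1/2$~\cite{SZ} attain this bound, which gives $z\ge4$ at $d=6$. Below dimension 6 the published estimates lie inside the allowed region, Table~\ref{tab}, and for $\pm J$ interactions they approach its edge as $d$ rises.

For the Ed distribution $a=\sqrt2$. In dimension 4 the estimate $T_g=1.52$ gives $aT_g/2\approx1.07$, just above the threshold at which the tail starts to tighten the bound. Our results therefore do not force the differences reported in Ref.~\cite{BC}. In dimension 3 the Ed distribution is past the threshold, though the measured $h+x$ is still below $\kappa$.

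\begin{table}[h]
\begin{tabular}{cccccc}
$d$ & System & $\eta$ & $z$ & $h+x$ & $\kappa$\\ \hline
3 & $\pm J$ & $-0.22$ & 5.7 & 0.46 & 1\\
  & Ed & $-0.55$ & 8.6 & 0.32 & 0.51\\ \hline
4 & $\pm J$ & $-0.31$ & 4.45 & 0.71 & 1\\
  & G & $-0.47$ & 5.10 & 0.63 & 1\\
  & Ed & $-0.60$ & 6.05 & 0.55 & 1\\ \hline
5 & $\pm J$ & $-0.39$ & 4.50 & 0.82 & 1
\end{tabular}
\caption{Published numerical estimates for $d=3$~\cite{PC} and $d=4,5$~\cite{BC}. The sum $h+x$ is calculated from Eq.~(\ref{scal}), and its upper bound $\kappa$ from the published $T_g$.}
\label{tab}
\end{table}

\section{Critical exponents -- interaction dependence}

By the Corollary, no finite set of moments, and in particular not the kurtosis, can determine a finite $z$. The parameter in our bounds is the product $aT_g$.

On the Bethe lattice the dependence is explicit. With the mean field convention $\eta=0$ in Eq.~(\ref{scal}), Theorem 3 reads
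\[
z=\max\Big(4,\frac{8}{aT_g}\Big).
\]
Every value $z\ge4$ occurs. To see this, mix the $\pm J$ distribution with a fixed fraction $0<p<1/k$ of $P_a$. Then $T_g$ is continuous in $a$ and stays between two positive constants, so $aT_g$ takes all positive values.

The effect is already present among the distributions of Ref.~\cite{BC}. For $\pm J$, U and G interactions $x=h=1/2$. For Ed interactions $|K|$ is exponential with rate $aT$, and $[\tanh^2K]$ decreases as $aT$ increases. At $aT=2$ and $aT=1$ its values are
\[
\int_0^1\Big(\frac{1-v}{1+v}\Big)^2dv=3-4\ln2\approx0.227,\qquad
\int_0^1\Big(\frac{1-v^2}{1+v^2}\Big)^2dv=2-\frac\pi2\approx0.429 .
\]
Comparing with $1/k$, we find that the Ed system has $x=h<1/2$ precisely for coordination 3, 4 and 5. For coordination 3 it has $z>8$, against $z=4$ for the other three distributions.

\section{Conclusion}

We have proved that $h+x\le\min(1,aT/2)$ for the ISG in every dimension. This rules out a dynamic universality class containing all symmetric distributions with exponentially decaying tails. On the Bethe lattice the bound is attained at $T_g$, and the dynamic exponents vary continuously with the tail while the averaged squared static correlation is unchanged. The exact exponents in dimension 4, the universality of $\eta$, and the universality of $z$ among distributions with faster than exponential tails are not settled by this work.

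\end{document}
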